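\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,booktabs,enumerate}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\perf}{\mathrm{perf}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\title[Smooth coverings of simple singularities]
{Smooth coverings of simple singularities in positive characteristic}
\author{Claude}
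\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension $\geq 3$ and every characteristic $p>0$, the simple singularities that are finite images of smooth germs. No assumption is made on the degree or the separability of the covering. Whenever a smooth covering exists, we construct a purely inseparable one.
\end{abstract}

\maketitle

\section{Introduction}

Simple (or $ADE$) hypersurface singularities exist in every dimension, and in dimension $2$ they are the rational double points (RDPs). Artin \cite{Art} proved that every RDP in characteristic $p>0$ is a finite image of a smooth germ, and asked whether finiteness of the local fundamental group guarantees such a covering for any normal surface singularity. Matsumoto \cite[Theorem 4.1]{Mat} showed that for a simply-connected RDP the covering can be chosen purely inseparable.

In arbitrary dimension, Xu \cite{Xu} and Liu \cite{Liu} recently proved that a normal germ with a smooth covering of degree invertible in the base field is a quotient singularity. An isolated hypersurface singularity of dimension $\geq 3$ is simply-connected \cite[Exp.~X, 3.4]{SGA2}, so it has no such covering. Coverings of degree divisible by $p$ fall outside this theorem, and they do occur: $uv+x^2+y^p=0$ has one. For graded coverings of graded rings, see \cite{Mal}.

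In this paper we decide which simple singularities of dimension $\geq 3$ have a smooth covering of any degree (Theorem \ref{thm:main}). Apart from the odd dimensions in characteristic $2$, where the list of simple singularities is different, the answer is the following. \emph{A smooth covering exists if and only if the RDP of the same type is simply-connected.} Thus the answer depends on the fundamental group of the surface, although the singularity in question has trivial fundamental group. In particular, for $p\neq2$ an ordinary double point of dimension $\geq3$ is never a finite image of a smooth germ.

\bigskip

We fix some terminology. The base field $k$ is algebraically closed of characteristic $p>0$, and $q$ always denotes a power of $p$. We write $I^{[q]}$ for the ideal generated by the $q$-th powers of the elements of $I$. A \emph{smooth covering} of a complete local domain $T$ over $k$ is a finite injective $k$-algebra homomorphism $T\to S=k[[t_1,\dots,t_n]]$. It is \emph{purely inseparable} if $S^q\subset T$ for some $q$.

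\begin{thm}\label{thm:main}
Let $T$ be a simple singularity of dimension $n\geq3$ over $k$. The following are equivalent.
\begin{enumerate}
\item\label{main:finite} $T$ has a smooth covering.
\item\label{main:insep} $T$ has a purely inseparable smooth covering.
\item\label{main:list} $T$ appears in Table \ref{table:yes}.
\end{enumerate}
If $p$ is odd or $n$ is even, then (\ref{main:list}) says exactly that the RDP of the same type is simply-connected. If $p=2$ and $n$ is odd, it says that $T$ is of type $A_{2m}^r$ or $E_6^0$.
\end{thm}

Non-existence follows from an obstruction that is not limited to simple, or even isolated, singularities.

\begin{thm}\label{thm:obstruction}
Let $A=k[[x_1,\dots,x_d]]$ with maximal ideal $\fm$, and let $f\in\fm$ be nonzero and reduced. Suppose $A[[u,v]]/(uv-f)$ has a smooth covering. Let $J$ be an $\fm$-primary ideal containing $f$. Then, for all large $q$, every Jordan block of multiplication by $f$ on $A/J^{[q]}$ has size divisible by $p$.
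\end{thm}

For existence, we show that each equation in Table \ref{table:yes} becomes a unit times a power of a coordinate on a smooth purely inseparable covering of the ambient space (Theorem \ref{thm:rectifiable}). This also gives a new construction of purely inseparable smooth coverings of the simply-connected RDPs.

\begin{conv}\label{conv:simple}
By the classification of Greuel--Kr\"oning \cite{GK}, a simple singularity of dimension $n\geq 3$ is defined by $f+Q$, where $Q$ is a quadratic form in variables not occurring in $f$, as follows.
\begin{itemize}
\item If $p$ is odd, then $f(x,y)$ is a simple curve singularity and $Q=z_1^2+\dots+z_{n-1}^2$. The RDP of the same type is $f+z^2$.
\item If $p=2$, then $Q=u_1v_1+\dots+u_sv_s$ with $s\geq 1$. Here $f(x,y)$ is a simple curve singularity if $n$ is odd, and $f(x,y,z)$ is an RDP if $n$ is even.
\end{itemize}
Tables \ref{table:yes} and \ref{table:no} together contain all types. For RDPs of type $D$ in characteristic $2$ we use the half-integral coindices and the equations of \cite[Convention 1.2 and Table 1]{Mat}. The local fundamental groups $\pi_1$ of RDPs were computed in \cite{Art} and are tabulated in \cite[Section 4]{Mat}. The last two sentences of Theorem \ref{thm:main} follow by comparing the tables.
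\end{conv}

\begin{table}[ht]
\caption{Simple singularities of dimension $n\geq3$ with a smooth covering}\label{table:yes}
{\small
\begin{tabular}{lllll}
\toprule
$p$ & $n$ & type & $f$ & method\\
\midrule
odd & any & $A_{q-1}$ & $x^2+y^{q}$ & \ref{ex:evident}\\
$5$ & any & $E_8^0$ & $x^3+y^5$ & \ref{ex:evident}\\
$3$ & any & $E_6^0$, $E_8^0$ & $x^3+y^4$, $x^3+y^5$ & \ref{ex:evident}\\
$3$ & any & $E_8^1$ & $x^3+y^5+x^2y^3$ & \ref{prop:AS}\\
\midrule
$2$ & odd & $A_{2m}^0$, $E_6^0$ & $x^2+y^{2m+1}$, $x^3+y^4$ & \ref{ex:evident}\\
$2$ & odd & $A_{2m}^r$ ($1\leq r<m$) & $x^2+y^{2m+1}+xy^{2m-r}$ & \ref{prop:AS}\\
\midrule
$2$ & even & $A_{q-1}$ & $xy+z^q$ & \ref{ex:evident}\\
$2$ & even & $D_{2m}^0$ & $z^2+x^2y+xy^m$ & \ref{ex:evident}\\
$2$ & even & $D_{2m+1}^{1/2}$ & $z^2+x^2y+y^mz$ & direct\\
$2$ & even & $D_{l+2m}^{l/2}$ ($2\leq l<2m$) & $z^2+x^2y+y^l+xy^mz$ & \ref{prop:AS}\\
$2$ & even & $E_7^0$ & $z^2+x^3+xy^3$ & \ref{ex:evident}\\
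$2$ & even & $E_7^1$ & $z^2+x^3+xy^3+x^2yz$ & \ref{prop:AS}\\
$2$ & even & $E_7^2$ & $z^2+x^3+xy^3+y^3z$ & direct\\
$2$ & even & $E_8^0$ & $z^2+x^3+y^5$ & \ref{ex:evident}\\
$2$ & even & $E_8^1$ & $z^2+x^3+y^5+xy^3z$ & \ref{prop:AS}\\
$2$ & even & $E_8^3$ & $z^2+x^3+y^5+y^3z$ & \ref{prop:AS}\\
\bottomrule
\end{tabular}}
\end{table}

\begin{table}[ht]
\caption{The remaining simple singularities ($l$ is not a power of $p$)}\label{table:no}
{\small
\begin{tabular}{lllll}
\toprule
$p$ & $n$ & type & $f$ & reason\\
\midrule
odd & any & $A_{l-1}$ & $x^2+y^l$ & \ref{ex:power}\\
odd & any & all $D_N$, all $E_7$ & reducible & \ref{ex:reducible}\\
$\geq5$ & any & $E_6$ & $x^3+y^4$ & \ref{ex:power}\\
$\geq7$ & any & $E_8$ & $x^3+y^5$ & \ref{ex:power}\\
$5$ & any & $E_8^1$ & $x^3+y^5+xy^4$ & \ref{ex:half}\\
$3$ & any & $E_6^1$ & $x^3+y^4+x^2y^2$ & \ref{ex:half}\\
$3$ & any & $E_8^2$ & $x^3+y^5+x^2y^2$ & \ref{ex:half}\\
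\midrule
$2$ & odd & $A_{2m-1}$, all $D_N$, $E_7$ & reducible & \ref{ex:reducible}\\
$2$ & odd & $E_6^1$ & $x^3+y^4+xy^3$ & \S\ref{subsec:E6}\\
$2$ & odd & $E_8$ & $x^3+y^5$ & \ref{ex:power}\\
\midrule
$2$ & even & $A_{l-1}$ & $xy+z^l$ & \ref{ex:power}, \ref{ex:reducible}\\
$2$ & even & $E_6^0$ & $z(z+y^2)+x^3$ & \ref{ex:power}, \ref{ex:reducible}\\
$2$ & even & $D_N^r$ ($4r\geq N$) & RDP, $\pi_1\twoheadrightarrow\bZ/2\bZ$ & \ref{ex:wild}\\
$2$ & even & $E_6^1$, $E_7^3$, $E_8^2$, $E_8^4$ & RDP, $\pi_1\twoheadrightarrow\bZ/2\bZ$ & \ref{ex:wild}\\
\bottomrule
\end{tabular}}
\end{table}

Section \ref{sec:prelim} collects what we need on Jordan blocks. Section \ref{sec:nonexistence} proves Theorem \ref{thm:obstruction} and the implication (\ref{main:finite})$\Rightarrow$(\ref{main:list}) of Theorem \ref{thm:main}. Section \ref{sec:existence} proves (\ref{main:list})$\Rightarrow$(\ref{main:insep}). The implication (\ref{main:insep})$\Rightarrow$(\ref{main:finite}) is trivial.

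\section{Preliminaries on Jordan blocks}\label{sec:prelim}

\subsection{Jordan blocks modulo Frobenius powers}

The use of Jordan blocks and their tensor products in this setting goes back to Han--Monsky \cite{HM}, and the function $\varphi$ below was studied by Monsky--Teixeira \cite{MT}.

Let $A=k[[x_1,\dots,x_d]]$ and $0\neq f\in\fm$, and let $J$ be an $\fm$-primary ideal containing $f$. Put $B_q=A/J^{[q]}$, so that $f^qB_q=0$. For $j\geq1$, let $N_q(j)$ be the number of Jordan blocks of size $j$ of $f$ on $B_q$. It is the length of the $A$-module
\[
V_{q,j}=\Ker\bigl(f^{j-1}B_q/f^jB_q\xrightarrow{\ f\ }f^jB_q/f^{j+1}B_q\bigr).
\]
Write $\ell$ for length. Since $\ell(A/I^{[p]})=p^d\ell(A/I)$ for every ideal $I$ of finite colength, the formula
\[
\varphi(j/q)=q^{-d}\,\ell(B_q/f^jB_q)
\]
defines a function on the non-negative elements of $\bZ[1/p]$. We have
\begin{equation}\label{eq:second difference}
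N_q(j)=q^d\Bigl(2\varphi\bigl(\tfrac jq\bigr)-\varphi\bigl(\tfrac{j-1}q\bigr)-\varphi\bigl(\tfrac{j+1}q\bigr)\Bigr).
\end{equation}
Hence $\varphi$ is concave. It is non-decreasing, and $\varphi(1/q)=O(1/q)$ because $\dim A/(f)=d-1$. So $\varphi$ extends to a continuous concave function on $[0,\infty)$.

Let $\Sigma$ be the set of $t>0$ such that $\varphi$ is not affine on any neighborhood of $t$. A concave function that agrees with its chord at the midpoint of an interval is affine on that interval. Thus \eqref{eq:second difference} gives
\begin{equation}\label{eq:support}
N_q(j)>0\iff |qt-j|<1\ \text{ for some }t\in\Sigma.
\end{equation}

\begin{lem}\label{lem:equivalent}
The following are equivalent.
\begin{enumerate}
\item $\Sigma\subset q_0^{-1}\bZ$ for some power $q_0$ of $p$.
\item For all large $q$, all block sizes of $f$ on $B_q$ are divisible by $p$.
\item For some $q$, all block sizes of $f$ on $B_q$ are divisible by $p$.
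\end{enumerate}
\end{lem}
\begin{proof}
(1)$\Rightarrow$(2) follows from \eqref{eq:support}, and (2)$\Rightarrow$(3) is trivial. Assume (3). If $t>0$ and $qt\notin p\bZ$, then some integer $j\geq1$ prime to $p$ satisfies $|qt-j|<1$. So $t\notin\Sigma$ by \eqref{eq:support}.
\end{proof}

\begin{defn}
We call $f$ \emph{obstructed} if the conditions of Lemma \ref{lem:equivalent} fail for some $J$.
\end{defn}

To prove that $f$ is obstructed, it suffices to find a block of size prime to $p$ for a fixed $J$ and infinitely many $q$. There is then such a block for every $q$.

\begin{lem}\label{lem:sum}
If $f\in k[[x_1,\dots,x_d]]$ and $g\in k[[y_1,\dots,y_{d'}]]$ are obstructed, then so is $f+g\in k[[x,y]]$.
\end{lem}
\begin{proof}
Take ideals $J$ and $J'$ for $f$ and $g$, and use the ideal they generate. The quotient by its $q$-th Frobenius power is $B_q\otimes_kB'_q$. The tensor product of two blocks of sizes prime to $p$ is a direct summand for the action of $f+g$. Its dimension is prime to $p$, so it contains a block of size prime to $p$.
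\end{proof}

\subsection{Examples of obstructed elements}

\begin{example}\label{ex:power}
If $a\geq2$ is not a power of $p$, then $x^a\in k[[x]]$ is obstructed. Indeed, for $q>a$, blocks of both sizes $\lfloor q/a\rfloor$ and $\lfloor q/a\rfloor+1$ occur on $k[x]/(x^q)$. One of these two numbers is prime to $p$.
\end{example}

\begin{example}\label{ex:reducible}
If $g,h\in k[[x,y]]$ are coprime non-units, then $f=gh$ is obstructed. Take $J=(g,h)$. As $k[[x,y]]$ is free over $k[[g,h]]$, the module $B_q$ is a direct sum of copies of $k[g,h]/(g^q,h^q)$. In each copy, $g^{q-1}$ spans a block of size $1$.
\end{example}

\begin{example}\label{ex:half}
Let $p$ be odd, and suppose that $f\in k[[x,y]]$ satisfies
\[
f^{(p-1)/2}\equiv c\,(xy)^{p-1}\pmod{\fm^{[p]}},\qquad c\in k^*.
\]
From $f^{(pq-1)/2}=(f^{(q-1)/2})^pf^{(p-1)/2}$ we see by induction that $f^{(q-1)/2}$ is a nonzero scalar multiple of $(xy)^{q-1}$ modulo $\fm^{[q]}$. Hence the largest block on $A/\fm^{[q]}$ has size $(q+1)/2$, and $f$ is obstructed. This applies to $x^3+y^4+x^2y^2$ and $x^3+y^5+x^2y^2$ for $p=3$ (with $c=1$), and to $x^3+y^5+xy^4$ for $p=5$ (with $c=2$).
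\end{example}

\begin{example}\label{ex:wild}
Let $d=3$, and suppose that $R=A/(f)$ is normal and that its punctured spectrum $U$ has a nontrivial $\bZ/p\bZ$-torsor. Then $f$ is obstructed.

Indeed, $F-1$ is surjective on $R=H^0(U,\mathcal O_U)$. So the Artin--Schreier sequence gives a nonzero class $\eta\in H^1(U,\mathcal O_U)=H^2_{\fm}(R)$ with $F(\eta)=\eta$. Write $\eta=[c/(ab)]$ with a system of parameters $a,b$ and a non-unit $c$. Let $J\subset A$ be the preimage of $(a,b,c)$. The injection $R/(a^q,b^q)\to H^2_\fm(R)$, $r\mapsto[r/(ab)^q]$, sends $c^q$ to $\eta$. Hence
\[
q^3\varphi(1/q)=\ell\bigl(R/(a^q,b^q,c^q)\bigr)=q^2\,\ell\bigl(R/(a,b)\bigr)-\ell(R\eta).
\]
Since $\ell(R\eta)>0$, the function $\varphi$ is not affine on any interval $[0,\epsilon]$. Thus $N_q(1)>0$ for every $q$.
\end{example}

\begin{example}\label{ex:homogeneous}
Suppose $f$ is weighted homogeneous of degree $D$ prime to $p$, for integer weights $0<w_i<D$. Then $f$ is obstructed. To see this, take $J=\fm$ and $q\equiv1\pmod D$, and grade $B_q$ by $\bZ/D\bZ$. Multiplication by $f$ preserves each graded piece $(B_q)_i$. For a primitive $D$-th root of unity $\zeta\in\mathbb C$,
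\[
\sum_{i\in\bZ/D\bZ}\zeta^i\dim_k(B_q)_i=\prod_{i=1}^d\frac{1-\zeta^{qw_i}}{1-\zeta^{w_i}}=1\notin p\bZ[\zeta].
\]
So some piece has dimension prime to $p$, and it contains a block of size prime to $p$.
\end{example}

\section{Proof of non-existence}\label{sec:nonexistence}

In Section \ref{subsec:obstruction} we prove Theorem \ref{thm:obstruction}. In Section \ref{subsec:reduction} we apply it to Table \ref{table:no}. One equation needs a separate argument, given in Section \ref{subsec:E6}.

\subsection{The obstruction}\label{subsec:obstruction}

Let $A$, $f$ and $J$ be as in Section \ref{sec:prelim}, and put
\[
T=A[[u,v]]/(uv-f),\qquad I=(J,u,v)\subset T.
\]
The singular locus of $T$ lies in $u=v=0$, so $T$ is a normal domain. We compare two estimates for the socle of $T/I^{[q]}$. Socles of Frobenius powers were studied in \cite{KV} and \cite{Li}. The relation between the Frobenius of $T$ and the powers of $f$ is also used in \cite{AK}.

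\begin{lem}\label{lem:bounded}
If $T$ has a smooth covering $S$, then $\dim_k\Soc(T/I^{[q]})$ is bounded independently of $q$.
\end{lem}
\begin{proof}
We use Glassbrenner's criterion \cite{Gla}. Let $(P,\mathfrak n)$ be an $F$-finite regular local ring and $P/(G)$ a domain. Suppose $P/(G)$ becomes regular after inverting a nonzero element $c$, and $cG^{q-1}\notin\mathfrak n^{[q]}$ for some $q$. Then $P/(G)$ is strongly $F$-regular.

Here $T[1/u]$ is regular. The coefficient of $u^{q-1}v^{q-2}$ in $u(uv-f)^{q-1}$ is $f$, which is not in $\fm^{[q]}$ for large $q$. So $T$ is strongly $F$-regular. All its ideals are therefore tightly closed \cite{HH}, and in particular contracted from $S$.

Thus $T/I^{[q]}$ injects into $S/(IS)^{[q]}$, and its socle injects into
\[
\Hom_S\bigl(S/\fm_TS,\ S/(IS)^{[q]}\bigr).
\]
This module has length at most $\ell(S/\fm_TS)\cdot\dim_k\Soc_S(S/(IS)^{[q]})$. The second factor is the last Betti number of $S/(IS)^{[q]}$ over $S$. It does not depend on $q$, because the Frobenius of $S$ is flat and carries a minimal free resolution of $S/IS$ to a minimal free resolution.
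\end{proof}

\begin{lem}\label{lem:socle}
We have $\sum_{j=1}^q\dim_k\Soc_A(V_{q,j})\leq\dim_k\Soc(T/I^{[q]})$.
\end{lem}
\begin{proof}
Grade $T/I^{[q]}=B_q[u,v]/(uv-f,u^q,v^q)$ by $\deg u=1$ and $\deg v=-1$. For $0\leq j\leq q$, the pieces of degrees $q-j$ and $-(q-j)$ are
\[
(B_q/f^jB_q)\,u^{q-j}\qquad\text{and}\qquad(B_q/f^jB_q)\,v^{q-j}.
\]
Let $j\geq1$. On the piece of degree $q-j$, multiplication by $u$ is the projection to $B_q/f^{j-1}B_q$. Multiplication by $v$ is the map $f\colon B_q/f^jB_q\to B_q/f^{j+1}B_q$ if $j<q$, and is the projection to $B_q/f^{q-1}B_q$ if $j=q$. Hence $V_{q,j}\,u^{q-j}$ is annihilated by both $u$ and $v$. These submodules lie in distinct degrees, and their socles over $A$ lie in the socle of $T/I^{[q]}$.
\end{proof}

\begin{lem}\label{lem:jacobian}
If $q\geq p$ and $p\nmid j$, then $V_{q,j}$ is annihilated by the ideal $\fa=(f,\partial f/\partial x_1,\dots,\partial f/\partial x_d)$.
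\end{lem}
\begin{proof}
It is clearly annihilated by $f$. An element of $V_{q,j}$ is the class of $f^{j-1}b$, where $f^jb=f^{j+1}b'$ in $B_q$ for some $b'$. Replacing $b$ with $b-fb'$, we may assume $f^jb=0$. Each $\partial=\partial/\partial x_i$ preserves $J^{[q]}$ and so acts on $B_q$. We obtain
\[
j\,(\partial f)\,f^{j-1}b=-f^j\,\partial b\in f^jB_q. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
By Lemmas \ref{lem:bounded} and \ref{lem:socle}, there is a constant $C$ with
\begin{equation}\label{eq:C}
\sum_j\dim_k\Soc_A(V_{q,j})\leq C\qquad\text{for all }q.
\end{equation}
In particular at most $C$ different block sizes occur for each $q$. By \eqref{eq:support}, any $C+1$ distinct points of $\Sigma$ would give $C+1$ different sizes for large $q$. So $\Sigma$ is finite and $\varphi$ is piecewise affine. By Lemma \ref{lem:equivalent}, it remains to prove $\Sigma\subset\bZ[1/p]$.

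Let $q\geq p$ and $p\nmid j$. By Lemma \ref{lem:jacobian}, $V_{q,j}$ is a module over the Artinian ring $A/(\fa+J^{[q]})$. By \eqref{eq:C}, if it is nonzero it embeds into the sum of $C$ copies of the injective hull of $k$ over this ring. Since $f$ is reduced and $k$ is perfect, $\fa$ is the unit ideal or $\dim A/\fa\leq d-2$. Hence
\begin{equation}\label{eq:upper}
N_q(j)\leq C\cdot\ell\bigl(A/(\fa+J^{[q]})\bigr)=O(q^{d-2})\qquad(p\nmid j),
\end{equation}
uniformly in $j$.

Suppose $t\in\Sigma\setminus\bZ[1/p]$, and let $\mu>0$ be the drop in the slope of $\varphi$ at $t$. For large $q$, \eqref{eq:second difference} gives
\[
N_q(j)=\mu\,q^{d-1}\bigl(1-|qt-j|\bigr)\qquad\text{for }j=\lfloor qt\rfloor,\ \lceil qt\rceil.
\]
Let $\|\cdot\|$ denote the distance to the nearest integer. We have $\|qt\|\neq0$ for all $q$, and $\|pqt\|=p\|qt\|$ whenever $\|qt\|<1/(2p)$. So $\|qt\|\geq1/(2p)$ for infinitely many $q$. For large such $q$, both of the consecutive integers $j$ above satisfy $N_q(j)\geq\mu q^{d-1}/(2p)$. One of them is prime to $p$, which contradicts \eqref{eq:upper}.
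\end{proof}

\subsection{Application to simple singularities}\label{subsec:reduction}

\begin{proof}[Proof of Theorem \ref{thm:main}, (\ref{main:finite})$\Rightarrow$(\ref{main:list})]
Let $T$ be defined by $f+Q$ with $f$ in Table \ref{table:no}. Since $n\geq3$, after a linear change of variables we have $Q=Q'-uv$. Here $Q'$ is a possibly empty sum of squares (if $p$ is odd) or of products $u_iv_i$ (if $p=2$). The element $f+Q'$ has an isolated singularity in at least two variables, so it is reduced. By Theorem \ref{thm:obstruction}, it suffices to show that $f+Q'$ is obstructed.

Each term of $Q'$ is obstructed by Example \ref{ex:power} or \ref{ex:reducible}. By Lemma \ref{lem:sum}, it suffices to show that $f$ is obstructed. This follows from the examples named in the last column of Table \ref{table:no}, together with Lemma \ref{lem:sum}. The only exception is the curve $E_6^1$ in characteristic $2$, which we treat next.
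\end{proof}

\subsection{Case of the curve $E_6^1$ in characteristic $2$}\label{subsec:E6}

Let $p=2$, $A=k[[x,y]]$, $f=x^3+xy^3+y^4$, and $R=A/(f)$. The normalization of $R$ is $k[[t]]$, where
\[
x=\frac{t^4}{1+t},\qquad y=\frac{t^3}{1+t}.
\]
We have $R=k\oplus ky\oplus kx\oplus t^6k[[t]]$ and $\fm^2R=t^6k[[t]]$. In particular $t^4\notin R$, while $t^4\fm R\subset R$. For $g\in A$, let $\ord g$ be the order of its image in $k[[t]]$.

Call an $\fm$-primary ideal $K\subset A$ \emph{special} if $K=(g,h)$ with $\ord h=\ord g+1<\infty$. For example, $\fm=(y,x)$ is special. For a special ideal we put $o=\ord g$, and scale $h$ so that in $k[[t]]$
\begin{equation}\label{eq:ratio}
(h/g)^4=t^4+\rho,\qquad\rho\in t^8k[[t]].
\end{equation}

\begin{claim}\label{claim:block}
If $K$ is special, then $f$ has exactly four blocks of size $1$ on $A/K^{[8]}$.
\end{claim}
\begin{proof}
By \eqref{eq:ratio}, $K^{[4]}R=g^4(R\oplus kt^4)$ has colength $4o-1$ in $R$, and $K^{[8]}R=g^8R$ has colength $8o$. The number of blocks of size $1$ is
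\[
2\,\ell\bigl(A/(K^{[8]},f)\bigr)-\ell\bigl(A/(K^{[4]},f)^{[2]}\bigr)=16o-4(4o-1)=4. \qedhere
\]
\end{proof}

\begin{claim}\label{claim:colon}
If $K$ is special, then so is $K'=(K^{[4]}:f)$.
\end{claim}
\begin{proof}
Choose $b_1,b_2\in A$ with images $y(t^4+\rho)$ and $x(t^4+\rho)$ in $R$. We have $\fm^3R=t^9k[[t]]$ and $x\fm^2R=t^{10}k[[t]]$. Comparing expansions in $t$, we can therefore take
\[
b_1\in xy+x^2+\fm^3,\qquad b_2\in x^2+y^3+x\fm^2.
\]
There are $c_1,c_2\in K'$ such that
\begin{equation}\label{eq:syzygy}
yh^4+b_1g^4=c_1f,\qquad xh^4+b_2g^4=c_2f.
\end{equation}

We first show $K'=(c_1,c_2)$. Suppose $ah^4+bg^4=cf$. Then $a(t^4+\rho)\in R$, so $a\in\fm$. Subtracting multiples of \eqref{eq:syzygy}, we may assume $a=0$. Then $g^4$ divides $c$, since $f$ and $g$ are coprime. Thus $K'=(c_1,c_2,g^4)$. From \eqref{eq:syzygy} we also get
\[
(xc_1+yc_2)f=(xb_1+yb_2)g^4.
\]
So $f$ divides $xb_1+yb_2$, and the quotient is a unit because $x^3$ occurs in $xb_1+yb_2$. Hence $g^4\in(c_1,c_2)$.

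Next apply $\partial/\partial y$ to \eqref{eq:syzygy} and pass to $R$. Since $\partial f/\partial y=xy^2$, we obtain
\[
xy^2c_1=g^4\Bigl(t^4+\rho+\frac{\partial b_1}{\partial y}\Bigr),\qquad xy^2c_2=g^4\,\frac{\partial b_2}{\partial y}.
\]
Here $\partial b_1/\partial y\in x+\fm^2$ and $\partial b_2/\partial y\in y^2+x\fm$, and $t^4+x$ has order $5$. So the right-hand sides have orders $4o+5$ and $4o+6$. As $\ord(xy^2)=10$, we get $\ord c_1=4o-5$ and $\ord c_2=4o-4$. Both are positive, and $K'\supset K^{[4]}$. Thus $K'$ is special.
\end{proof}

Let $j_e=(4^e-1)/3$ and $K_e=(\fm^{[4^e]}:f^{j_e})$. By flatness of Frobenius, $K_{e+1}=(K_e^{[4]}:f)$. So every $K_e$ is special by Claim \ref{claim:colon}. Take $J=\fm$ and $q=8\cdot4^e$. Then $f^{8j_e}B_q\cong A/K_e^{[8]}$, and Claim \ref{claim:block} gives $N_q(8j_e+1)=4$. Blocks of odd size thus occur for infinitely many $q$, and $f$ is obstructed.

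\section{Smooth coverings of simple singularities}\label{sec:existence}

Let $A=k[[x_1,\dots,x_d]]$. For subrings $B,B'$ of an algebraic closure of $\Frac A$, write $B\sim B'$ if $B^q\subset B'$ and $B'^q\subset B$ for some $q$. This is an equivalence relation. We write $B_\perf$ for the perfect closure of $B$.

\begin{defn}
An element $f\in\fm$ is \emph{rectifiable} if there is a power series ring $A'=k[[t_1,\dots,t_d]]$ with $A'\sim A$ such that $f=\varepsilon t_1^{p^e}$ for some $e\in\bZ$ and some unit $\varepsilon$ of $A_\perf$.
\end{defn}

Replacing $A'$ with $A'^{1/q}$ for large $q$, we may assume that $A\subset A'$, that $e\geq0$, and that $\varepsilon$ is a unit of $A'$. Then $A'$ is finite over $A$.

\begin{thm}\label{thm:rectifiable}
Every $f$ in Table \ref{table:yes} is rectifiable.
\end{thm}

Together with the next lemma, this proves (\ref{main:list})$\Rightarrow$(\ref{main:insep}) of Theorem \ref{thm:main}.

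\begin{lem}\label{lem:cover}
Let $f\in A$ be rectifiable. Let $Q(z)$ be a sum of products $u_iv_i$ or, if $p$ is odd, a sum of squares, in new variables $z$. Assume $T=A[[z]]/(f+Q)$ is a domain. Then $T$ has a purely inseparable smooth covering.
\end{lem}
\begin{proof}
Write $f=\varepsilon t_1^q$ in $A'\supset A$. Divide each $u_i$ by $\varepsilon$ in the first case, and each $z_i$ by $\sqrt\varepsilon$ in the second. This gives coordinates $z'$ of $A'[[z]]$ over $A'$ with $f+Q=\varepsilon(t_1^q+Q(z'))$. Put $S=k[[t_2,\dots,t_d,z']]^{1/q}$. Sending $t_1$ to $-Q(z')^{1/q}$, we obtain finite homomorphisms
\[
T\to A'[[z']]/(t_1^q+Q(z'))\to S.
\]
The composite is injective because $T$ is a domain of the same dimension as $S$. Its image contains $S^{q'}$ for some power $q'$ of $p$.
\end{proof}

\begin{example}\label{ex:evident}
Any $f=x_1^q+g(x_2,\dots,x_d)\in\fm$ is rectifiable. Take
\[
A'=k[[x_1+g^{1/q},\,x_2^{1/q},\dots,x_d^{1/q}]].
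\]
\end{example}

Most of the other equations are of Artin--Schreier form. For these we absorb the linear term into a monomial, by a change of coordinates on a toric ring. Below, monomials may have any coefficient in $k^*$.

\begin{prop}\label{prop:AS}
Let $A=k[[y_1,\dots,y_m,z]]$ and $f=z^p-a^{p-1}z-b$. Here $a$ is a non-constant monomial in $y$, and $b\in k[y]$ has no constant term. Write $b/a^p=h_1+\dots+h_r$ as a sum of Laurent monomials. Assume that
\begin{enumerate}
\item the exponent vectors of $h_1,\dots,h_r$ are linearly independent over $\bQ$, and
\item $s=1/h_1$ belongs to $k[y]$ and is divisible by every variable that divides $a$.
\end{enumerate}
Then $f$ is rectifiable.
\end{prop}
\begin{proof}
The subring $C=k[[y_1,\dots,y_m,f]]$ is a power series ring, and $A=C[z]$ is finite over it. Let $M=\bZ^{m+1}$, and write $Y^\nu$ for the monomial in $y_1,\dots,y_m,f$ with exponent $\nu\in M[1/p]$. Put $h_0=f/a^p$ and $\zeta=z/a$. Then
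\[
\zeta^p-\zeta=h_0+h_1+\dots+h_r.
\]
The exponents of $h_0,\dots,h_r$ are still independent. Choose a linear form $w\colon M\otimes\bQ\to\bQ$ that takes the value $1$ on the exponent of $h_1$ and $0$ on those of the other $h_i$.

Let $q=p^N$ exceed every exponent in the denominators of the $h_i$, and put
\[
M'=\{\nu\in q^{-1}M\mid w(\nu)\in\bZ_{(p)}\}.
\]
Let $C'\subset C^{1/q}$ consist of the power series with all exponents in $M'$. Since $M'$ has $p$-power index in $q^{-1}M$, the ring $C'$ is a complete Noetherian local domain with $C'\sim C$. It is a direct summand of $C^{1/q}$, hence normal. Put
\[
H=\sum_{i\neq1}h_i^{1/q},\qquad\xi=\zeta-\sum_{i\neq1}\sum_{e=1}^Nh_i^{1/p^e},\qquad\theta=s\xi,
\]
where the sums include $i=0$. By (2) and the choice of $q$, both $s$ and $sH$ lie in $\fm_{C'}$. We have $\xi^p-\xi=h_1+H$, and therefore
\begin{equation}\label{eq:theta}
\theta^p=s^{p-1}(1+\theta)+s^pH.
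\end{equation}
So $B=C'[\theta]$ is a complete local domain, finite over $C'$, and $\theta\in\fm_B$.

Let $\varepsilon=1+\theta$. The group $1+\fm_B$ is uniquely divisible by integers prime to $p$. Hence there is a continuous $k$-algebra homomorphism
\[
\iota\colon C'\to B,\qquad Y^\nu\mapsto\varepsilon^{w(\nu)}Y^\nu.
\]
As $\iota(\fm_{C'})B=\fm_{C'}B$, the map $\iota$ is finite. It is then injective for dimension reasons. The algebra $B/\fm_{C'}B$ is generated by the nilpotent element $\theta$, and hence also by $\theta'=\theta/\varepsilon$. By Nakayama's lemma, $B=\iota(C')[\theta']$.

By the choice of $w$ we have $\iota(s)=s/\varepsilon$ and $\iota(sH)=sH/\varepsilon$. Dividing \eqref{eq:theta} by $\varepsilon^p$ gives
\[
\theta'^p=\iota(s^{p-1}+s^pH).
\]
Thus $B\sim\iota(C')$, and in particular $B_\perf$ is normal.

The rings $A_\perf$ and $B_\perf$ are both normal and integral over $C_\perf$, and both have fraction field $(\Frac C_\perf)(\zeta)$. So they are equal. Since $A=C[z]$, $B=C'[\theta]$ and $C\sim C'$, it follows that $A\sim B$.

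Finally, take a power $q'$ of $p$ with $C^{q'}\subset C'$. Then $A'=\iota(C^{q'})$ is a power series ring with $A'\sim A$. One of its variables is $\iota(f^{q'})$, which is a unit times $f^{q'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rectifiable}]
The rows of Table \ref{table:yes} marked \ref{ex:evident} are covered by that example.

For $p=3$, only $E_8^1$ remains. Take $c\in k$ with $c^2=-1$. The substitution $y\mapsto y+cx$ turns $x^3+y^5+x^2y^3$ into $\varepsilon x^3+2cxy^4+y^5$, where $\varepsilon$ is a unit. In the coordinates $x'=x/\sqrt\varepsilon$ and $y'=y/\sqrt\varepsilon$, this is a unit times $x'^3+2cx'y'^4+y'^5$. Proposition \ref{prop:AS} applies, with $a\in k^*y'^2$ and $b/a^3=h_1\in k^*y'^{-1}$.

For $p=2$, Proposition \ref{prop:AS} applies with the following data. In the first row $x$ plays the role of $z$.
\begin{center}
\begin{tabular}{llll}
\toprule
type & $a$ & $1/h_1$ & $h_2$\\
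\midrule
$A_{2m}^r$ ($1\leq r<m$) & $y^{2m-r}$ & $y^{2(m-r)-1}$ & ---\\
$D_{l+2m}^{l/2}$ ($2\leq l<2m$) & $xy^m$ & $x^2y^{2m-l}$ & $y^{1-2m}$\\
$E_7^1$ & $x^2y$ & $xy^2$ & $x^{-3}y$\\
$E_8^1$ & $xy^3$ & $x^2y$ & $xy^{-6}$\\
$E_8^3$ & $y^3$ & $y$ & $x^3y^{-6}$\\
\bottomrule
\end{tabular}
\end{center}

\medskip

For $D_{2m+1}^{1/2}$, put $X=x^2+y^{m-1}z$. Then $f=z^2+yX$ in $k[[X,y,z]]\sim A$, and Example \ref{ex:evident} applies.

For $E_7^2$ we have $f=z^2+x^3+y^3(x+z)$. We extend to the ambient space the chain of coverings $E_7^2\leftarrow D_5^{1/2}\leftarrow A_1$ of \cite[proof of Theorem 4.1]{Mat}. Let $B=A[s,w]\sim A$, where $s^2=x$ and $w^2=y(x+z)$. Then $f=g^2$ with $g=z+s^3+yw$. The maximal ideal of $B$ is generated by $s,y,w,g$, and
\[
w^2+y^2w+y\bigl(s^2(1+s)+g\bigr)=0.
\]
Let $\beta=(1+s)^{1/3}$, and write $y=\beta y'$, $w=\beta^2w'$ and $g=\beta^3g'$. The relation becomes
\[
w'^2=y'\sigma,\qquad\text{where }\sigma=s^2+y'w'+g'.
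\]
So $\sigma,y',g'$ is a system of parameters of $B$, and the power series ring $A'=k[[\sigma,y',g']]$ contains $w'^2$ and $s^4$. Hence $B^4\subset A'\subset B$, and $f=\beta^6g'^2$ is rectifiable.
\end{proof}

The same arguments settle some families of singularities that need not be simple.

\begin{cor}\label{cor:families}
Let $f\in k[[x_1,\dots,x_d]]$ be nonzero and reduced, and let $T$ be defined by $uv+f$.
\begin{enumerate}
\item If $f=x_1^{a_1}+\dots+x_d^{a_d}$ with all $a_i\geq2$, then $T$ has a smooth covering if and only if some $a_i$ is a power of $p$.
\item If $f$ is weighted homogeneous of degree $D$ prime to $p$, for integer weights $0<w_i<D$, then $T$ has no smooth covering.
\end{enumerate}
\end{cor}
\begin{proof}
Existence in (1) follows from Example \ref{ex:evident} and Lemma \ref{lem:cover}. In the other cases $f$ is obstructed, by Example \ref{ex:power} and Lemma \ref{lem:sum}, or by Example \ref{ex:homogeneous}. Theorem \ref{thm:obstruction} then applies.
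\end{proof}

\begin{rem}
For $p\geq5$, the threefold singularity $uv+x^2+y^3=0$ has no smooth covering. Yet it is simply-connected and strongly $F$-regular, and it has only finitely many indecomposable maximal Cohen--Macaulay modules \cite{GK}. Over $\mathbb C$ the same equation defines a topological manifold \cite{Bri}. So the analogue of Artin's question in dimension $3$ fails even for these mild singularities.
\end{rem}

\begin{rem}
We do not obtain a criterion for arbitrary singularities. For reduced $f$, we have proved that $uv+f$ has a smooth covering if $f$ is rectifiable, and has none if $f$ is obstructed. Each $f$ in the two tables is of one of these kinds. We do not know whether the same is true of every reduced $f$.
\end{rem}

\end{document}
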